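\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
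\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Spectral isomorphism of substitutions]{Spectral isomorphism of constant-length substitutions is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the spectral multiplicities of the dynamical system of a primitive substitution of constant length. It expresses them through limits of quotients of linear recurrence sequences, and it applies to singular and absolutely continuous spectrum alike. As a consequence we obtain a complete and computable spectral invariant, and an algorithm that decides whether two such systems are spectrally isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

In 1932, von Neumann \cite{vN} classified the ergodic systems with discrete spectrum by their eigenvalues. In the presence of continuous spectrum, the Koopman operator is described by a measure class on the circle, the maximal spectral type, together with a multiplicity function. Even for systems given by a finite rule, these invariants are hard to determine. We consider the following question.

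\begin{problem}\label{prob}
Given a primitive substitution of constant length, compute the spectral invariants of its dynamical system. Given two such substitutions, decide whether their systems are spectrally isomorphic, i.e., whether their Koopman operators are unitarily equivalent.
\end{problem}

These systems are the standard models of aperiodic order with mixed spectrum. Up to conjugacy they include all infinite minimal systems generated by automatic sequences \cite{MY}. Their topological conjugacy problem is decidable, see \cite{DL} and the references there. On the spectral side, several parts of Problem~\ref{prob} are understood:
\begin{itemize}
\item the discrete spectrum:
  \begin{itemize}
  \item Dekking \cite{Dekking} determined the eigenvalues and characterized pure discrete spectrum;
  \end{itemize}
\item the maximal spectral type:
  \begin{itemize}
  \item Queff\'elec \cite{Qbook} described it by finitely many mixing measures on the circle,
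  \item Bartlett \cite{Bartlett} extended this to $\Z^d$ and gave an algorithm for the Fourier coefficients of these measures,
  \item Berlinkov and Solomyak \cite{BS} found an eigenvalue condition for singularity;
  \end{itemize}
\item the multiplicity, in special cases:
  \begin{itemize}
  \item the Thue--Morse system \cite{dJ},
  \item systems of Rudin--Shapiro type \cite{Q87,Lem},
  \item substitutions built from abelian groups \cite{KS,Qbook};
  \end{itemize}
\item spectral isomorphism:
  \begin{itemize}
  \item Kwiatkowski \cite{Kw} treated Morse systems on two letters.
  \end{itemize}
\end{itemize}
In general, the multiplicity is the almost everywhere rank of a matrix of Radon--Nikodym derivatives, usually with respect to a singular measure. To our knowledge, no general way of evaluating this rank was available. We provide one, and thereby solve Problem~\ref{prob}. The definitions are collected in Section~\ref{sec:def}.

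\begin{theorem}\label{th:decide}
There is an algorithm which takes two primitive aperiodic substitutions of constant, not necessarily equal, lengths and decides whether their dynamical systems are spectrally isomorphic.
\end{theorem}

The algorithm compares the following invariants. Here $N_\sigma$ is multiplication by $z$ on $L^2(\T,\sigma)$, and $\omega_q$ is a discrete probability measure whose atoms are the roots of unity of order dividing a power of $q$.

\begin{theorem}\label{th:inv}
Let $\theta$ be a primitive aperiodic substitution of length $q$ with Koopman operator $U$. One can compute positive integers $m_1,\dots,m_r$ and probability measures $\lambda_1,\dots,\lambda_r$ on $\T$, invariant and mixing for a power of $z\mapsto z^q$, such that the measures $\lambda_i*\omega_q$ are mutually singular and
\begin{align*}
U\cong\bigoplus_{i=1}^r N_{\lambda_i*\omega_q}^{\oplus m_i}.
\end{align*}
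Put $\Lambda_\theta=\sum_i m_i\lambda_i$. The systems of $\theta$ and $\theta'$ are spectrally isomorphic if and only if their lengths have the same prime divisors and $\Lambda_\theta=\Lambda_{\theta'}$.
\end{theorem}

\begin{remark}
The description of the maximal spectral type contained in this theorem is due to Queff\'elec and Bartlett. We derive it again in the form that we need. The new parts are the computation of the $m_i$ and the resulting classification. In particular, one can decide whether the spectrum is simple. We make no claims about running times, or about substitutions of non-constant length.
\end{remark}

We split $L^2$ into finitely many pieces. Each piece carries an explicit positive matrix-valued measure $M$, whose trace is one of the measures $\lambda_i$. Our central result, Theorem~\ref{th:formula}, states that the multiplicity of such a piece is
\begin{align}\label{eq:intro}
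\lim_{n\to\infty}\frac{\sum_{\abs{k}<q^n}|\tr \widehat M(k)|^2}{\sum_{\abs{k}<q^n}\|\widehat M(k)\|_F^2},
\end{align}
after $\theta$ has been replaced by a suitable power. Numerator and denominator satisfy linear recurrences, so that the limit can be evaluated exactly. The proof rests on a second description of the multiplicity. It is the largest dimension of a subspace on which all products of the Fourier matrices of the piece, over the preimages of some point of the circle, act as multiples of isometries.

\begin{example}
Take the quaternion group $\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ as alphabet and let
\begin{align*}
\theta(g)=(g)(g\qi)(g\qj)(g\qi)(g),\qquad \theta'(g)=(g)(g)(g\qi)(g\qi)(g\qj).
\end{align*}
The two substitutions have the same columns in a different order. Hence they have the same substitution matrix, on letters as well as on pairs of letters. We will see that the set of multiplicities is $\{1,4\}$ for $\theta$ and $\{1,2\}$ for $\theta'$. In both cases the larger value belongs to a singular continuous component.
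\end{example}

Section~\ref{sec:min} constructs the pieces and their measures. Section~\ref{sec:red} deduces Theorems~\ref{th:decide} and~\ref{th:inv} from a statement about a single piece. That statement, together with \eqref{eq:intro}, is proved in Section~\ref{sec:mult}. Three auxiliary proofs are deferred to Section~\ref{sec:tech}.

\subsection{Definitions}\label{sec:def}

We write $\T$ for the unit circle, $\tau_q(z)=z^q$, and $\widehat\sigma(k)=\int z^k\,d\sigma$. Let $\omega_q^{(n)}$ be the uniform measure on the $q^n$-th roots of unity, let $\omega_q=\sum_{n\ge0}2^{-n-1}\omega_q^{(n)}$, and let $\Gamma_q$ be the group of atoms of $\omega_q$. The group $\Gamma_q$ and the class of $\sigma*\omega_q$ depend on $q$ only through its prime divisors. The Frobenius norm is $\norm{A}_F=(\tr A^*A)^{1/2}$.

\begin{definition}
A substitution $\theta$ of length $q\ge2$ on a finite alphabet $\cA$ is given by maps $\theta_0,\dots,\theta_{q-1}\colon\cA\to\cA$, its columns, through $\theta(a)=\theta_0(a)\cdots\theta_{q-1}(a)$. It is \emph{primitive} if, for some $n$, every letter occurs in every word $\theta^n(a)$. Let $X\subseteq\cA^\Z$ consist of the sequences all of whose factors occur in words $\theta^n(a)$, and let $T$ be the left shift. We call a primitive substitution \emph{aperiodic} if $X$ is infinite.
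\end{definition}

From now on all substitutions are primitive and aperiodic; the periodic ones only give finite cycles. We use two classical facts.
\begin{itemize}
\item[(F1)] There is a unique $T$-invariant probability measure $\mu$ on $X$. The measures of the sets $[a]=\{x:x_0=a\}$ form the Perron eigenvector of the substitution matrix, so they are positive, rational and computable \cite{Qbook}.
\item[(F2)] The map $\theta\colon X\to X$, $\theta(x)_{qn+j}=\theta_j(x_n)$, is injective, and $X$ is the disjoint union of the sets $T^j\theta(X)$, $0\le j<q$ (recognizability, see \cite{Mosse,BSTY}).
\end{itemize}
The system of $\theta$ is $(X,T,\mu)$. It does not change when $\theta$ is replaced by a power. We take $Uf=f\circ T^{-1}$ on $L^2(\mu)$ as its Koopman operator.

A \emph{linear representation} in base $q$ of a complex sequence $(u_k)_{k\ge0}$ consists of a finite-dimensional space, operators $L_0,\dots,L_{q-1}$, a vector $v$ and a functional $\alpha$ such that
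\begin{align*}
u_k=\alpha(L_{k_{n-1}}\cdots L_{k_0}v)\qquad\text{whenever } k=k_0+k_1q+\dots+k_{n-1}q^{n-1},\quad 0\le k_i<q.
\end{align*}
The sequences that have one are the $q$-\emph{regular} sequences \cite{AS}. To \emph{compute a measure} $\sigma$ means to give a linear representation of $(\widehat\sigma(k))_{k\ge0}$ with algebraic entries. Equality of two sequences given in this way in the same base is decidable: one computes the smallest subspace that contains $(v,v')$ and is invariant under all $L_j\oplus L_j'$, and checks whether $\alpha-\alpha'$ vanishes on it.

\section{Minimal subspaces}\label{sec:min}

In this section we decompose $L^2(\mu)$ by means of linear algebra on the alphabet.

\subsection{Substitution to isometries}

Since $\theta T=T^q\theta$, (F2) shows that $B\mapsto q\mu(\theta B)$ is an invariant probability measure. By (F1) it equals $\mu$. Thus
\begin{align*}
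Sf=\sqrt q\,f\circ\theta^{-1}\ \text{ on }\theta(X),\qquad Sf=0\ \text{ elsewhere},
\end{align*}
defines an isometry of $L^2(\mu)$ with $SU=U^qS$ and $S^*f=q^{-1/2}f\circ\theta$. For $0\le j<q^n$ we put
\begin{align*}
K_j^{(n)}=(U^jS^n)^*,\qquad K_j=K_j^{(1)}.
\end{align*}
If $j$ has the digits $j_0,\dots,j_{n-1}$, starting with the least significant one, then $K_j^{(n)}=K_{j_{n-1}}\cdots K_{j_0}$. We identify a function $v\colon\cA\to\C$ with $x\mapsto v(x_0)$, and denote the space of these functions by $E_0\subset L^2(\mu)$.

\begin{lemma}\label{le:basic}
The isometries $U^jS^n$, $0\le j<q^n$, have orthogonal ranges, and
\begin{align}
f&=\sum_{j<q^n}U^jS^nK_j^{(n)}f\qquad(f\in L^2(\mu)),\label{eq:expand}\\
S^{*n}U^kS^n&=\begin{cases}U^{k/q^n}&\text{if }q^n\mid k,\\0&\text{otherwise.}\end{cases}\label{eq:compress}
\end{align}
For $v\in E_0$ we have $K_jv=q^{-1/2}v\circ\theta_j$, and hence
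\begin{align}\label{eq:small}
\|K_j^{(n)}v\|\le q^{-n/2}\norm{v}_\infty.
\end{align}
The spaces $U^jS^nE_0$ span a dense subspace of $L^2(\mu)$.
\end{lemma}

\begin{proof}
The range of $U^jS^n$ is $L^2(T^j\theta^nX)$, and the sets $T^j\theta^nX$, $0\le j<q^n$, partition $X$. Together with $SU=U^qS$ this gives \eqref{eq:expand} and \eqref{eq:compress}. The formula for $K_jv$ follows from $K_jf=q^{-1/2}f\circ T^j\circ\theta$. The space $U^jS^nE_0$ contains the indicator functions of the sets $T^j\theta^n[a]$. A function of the coordinates $-k,\dots,k$ is constant on each of these sets with $k\le j<q^n-k$, and the remaining sets have total measure at most $2kq^{-n}$. This proves the last claim.
\end{proof}

\subsection{Decomposition of the Koopman operator}

\begin{definition}
A subspace $E\subseteq E_0$ is \emph{invariant} if $K_jE\subseteq E$ for $0\le j<q$. It is \emph{minimal} if it is minimal among the non-zero invariant subspaces.
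\end{definition}

When an invariant subspace $E$ is fixed, we regard the $K_j$ as operators on $E$ and take adjoints within $E$. We define
\begin{align*}
\Phi_E(A)=\sum_{j<q}K_j^*AK_j\qquad(A\in\End(E)).
\end{align*}
By \eqref{eq:expand} we have $\Phi_E(I)=I$.

\begin{lemma}\label{le:top}
If $A$ is Hermitian and $\Phi_E(A)=A$, then the eigenspace of the largest eigenvalue $t$ of $A$ is invariant.
\end{lemma}

\begin{proof}
The operator $B=tI-A$ is positive semidefinite and $\ip{Bv}{v}=\sum_j\ip{BK_jv}{K_jv}$. So $Bv=0$ implies $BK_jv=0$.
\end{proof}

For invariant $E$ we set
\begin{align*}
H_n(E)=\bigoplus_{j<q^n}U^jS^nE,\qquad Z_n(E)=\overline{\operatorname{span}}\{U^kS^nv:k\in\Z,\ v\in E\}.
\end{align*}
Both sequences increase with $n$, by \eqref{eq:expand}. Let $H(E)$ be the closure of $\bigcup_nZ_n(E)$. It is invariant under $U$, $U^{-1}$ and $S$. The next result is a version of the decomposition of finitely correlated representations of the Cuntz algebra \cite{BJKW,DKS}.

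\begin{proposition}\label{pr:dec}
Let $E_1,\dots,E_s$ be a maximal family of pairwise orthogonal minimal subspaces. Then $L^2(\mu)=H(E_1)\oplus\dots\oplus H(E_s)$.
\end{proposition}

\begin{proof}
For invariant $E$ and $v\in E$ we have
\begin{align*}
U^kS^nv=\sum_{j<q^l}U^{k+q^nj}S^{n+l}K_j^{(l)}v.
\end{align*}
All but at most $\abs{k}$ of the terms lie in $H_{n+l}(E)$, and each term has norm $O(q^{-l/2})$ by \eqref{eq:small}. Hence $\bigcup_nH_n(E)$ is dense in $H(E)$. The spaces $H_n(E_1),\dots,H_n(E_s)$ are orthogonal for every $n$, and therefore so are the spaces $H(E_i)$.

Let $E=E_1\oplus\dots\oplus E_s$, and let $P$ be the orthogonal projection of $E_0$ onto $E_0\ominus E$. By \eqref{eq:expand}, the squared distance from $v\in E_0$ to $H_n(E)$ is
\begin{align*}
\sum_{j<q^n}\|PK_j^{(n)}v\|^2=\ip{\Phi_{E_0}^n(P)v}{v}.
\end{align*}
Thus $\Phi_{E_0}^n(P)$ decreases to a fixed point $A\ge0$ of $\Phi_{E_0}$ that vanishes on $E$. If $A\ne0$, Lemma~\ref{le:top} yields a non-zero invariant subspace orthogonal to $E$, which contradicts maximality. So $A=0$, which means $E_0\subseteq H(E)$. By Lemma~\ref{le:basic} we get $H(E)=L^2(\mu)$.
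\end{proof}

\begin{remark}
Such a family can be computed, with algebraic coordinates. Having found $E_1,\dots,E_i$, take an invariant subspace of least positive dimension that is orthogonal to them. The existence of such a subspace of a given dimension is a first-order statement over the real algebraic numbers. By Tarski's theorem \cite{Tarski} it can be decided, and an algebraic solution can be found.
\end{remark}

\subsection{The measure of a minimal subspace}\label{sec:measure}

We call $\theta$ \emph{normalized} if the powers of $\Phi_{E_0}$ converge. In the coordinates $\ip{A1_{[b]}}{1_{[a]}}$, the map $\Phi_{E_0}$ is given by the transition matrix of the Markov chain on $\cA^2$ that moves $(a,b)$ to $(\theta_j(a),\theta_j(b))$ with $j$ uniform. The closed classes of this chain have periods at most $\abs{\cA}^2$. Passing from $\theta$ to $\theta^N$ replaces $\Phi_{E_0}$ by $\Phi_{E_0}^N$. Hence $\theta^N$ is normalized whenever $N$ is divisible by $1,2,\dots,\abs{\cA}^2$.

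For the rest of this section $\theta$ is normalized and $E$ is minimal.

\begin{lemma}\label{le:rho}
There is a unique $\rho\in\End(E)$ with $\tr\rho=1$ and $\sum_jK_j\rho K_j^*=\rho$. It is positive definite, and for every $Y\in\End(E)$
\begin{align}\label{eq:rho}
\sum_{j<q^n}K_j^{(n)}YK_j^{(n)*}\longrightarrow\tr(Y)\rho.
\end{align}
\end{lemma}

\begin{proof}
The operator $\Phi_E^n(A)$ is the compression to $E$ of $\Phi_{E_0}^n(A\oplus0)$, so it converges. For Hermitian $A$ the limit is scalar, by Lemma~\ref{le:top} and minimality. As $\Phi_E$ is positive and fixes $I$, we get $\Phi_E^n(A)\to\tr(\rho A)I$ for all $A$, where $\rho\ge0$ and $\tr\rho=1$. Duality gives \eqref{eq:rho}, which implies the first assertion. The equation $\sum_jK_j\rho K_j^*=\rho$ shows that the kernel of $\rho$ is invariant under all $K_j^*$. So the range of $\rho$ is invariant, and it equals $E$.
\end{proof}

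Let $P_E$ be the orthogonal projection onto $E$. The \emph{correlation matrices} of $E$ are $C(k)=P_EU^k|_E$. By the spectral theorem there is a measure $M$ on $\T$, with values in the positive semidefinite operators on $E$, such that
\begin{align*}
\widehat M(k)=\rho^{1/2}C(k)\rho^{1/2}\qquad(k\in\Z).
\end{align*}
We put
\begin{align*}
\lambda=\tr M,\qquad R=\frac{dM}{d\lambda},\qquad \psi(A)=\int\tr\bigl(A(z)R(z)\bigr)\,d\lambda(z)
\end{align*}
for bounded Borel functions $A\colon\T\to\End(E)$. Then $\lambda$ is a probability measure. We fix a Borel version of $R$ with $R(z)\ge0$ and $\tr R(z)=1$ for all $z$.

Next, let $V_j^{(n)}=\rho^{1/2}K_j^{(n)*}\rho^{-1/2}$ and $V_j=V_j^{(1)}$. The \emph{Fourier matrices} of $E$ are
\begin{align*}
W(w)&=q^{-1/2}\sum_{j<q}w^{-j}V_j,\\
W_n(w)&=W(w)W(w^q)\cdots W(w^{q^{n-1}})=q^{-n/2}\sum_{j<q^n}w^{-j}V_j^{(n)}.
\end{align*}
They define a transfer operator $\cL$ on matrix-valued functions, whose powers are
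\begin{align*}
(\cL^nA)(z)=\sum_{w^{q^n}=z}W_n(w)^*A(w)W_n(w).
\end{align*}
For a constant $B\in\End(E)$, summation over $w$ gives
\begin{align}\label{eq:monomial}
\cL^n(w^kB)(z)=\sum_{\substack{0\le i,j<q^n\\ q^n\mid k+j-i}}z^{(k+j-i)/q^n}\,V_j^{(n)*}BV_i^{(n)}.
\end{align}
In particular $\cL I=\sum_jV_j^*V_j=I$ by Lemma~\ref{le:rho}. By the Cauchy--Schwarz inequality, $\cL$ therefore does not increase $\sup_z\norm{A(z)}$. Moreover $\cL((f\circ\tau_q)A)=f\,\cL A$ for scalar functions $f$.

\begin{lemma}\label{le:psi}
We have $\psi(\cL A)=\psi(A)$ for every bounded Borel function $A$.
\end{lemma}

\begin{proof}
Both sides integrate $A$ against finite matrix-valued measures, so it suffices to treat $A=w^kB$. We expand both vectors in $\ip{U^kv}{v'}$ by \eqref{eq:expand} and apply \eqref{eq:compress}. This yields
\begin{align}\label{eq:C}
C(k)=\sum_{\substack{0\le i,j<q\\ q\mid k+j-i}}K_i^*\,C\Bigl(\frac{k+j-i}{q}\Bigr)K_j.
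\end{align}
Hence $\widehat M(k)=\sum V_i\widehat M((k+j-i)/q)V_j^*$, with the same range of summation. Multiplying by $B$, taking traces and comparing with \eqref{eq:monomial} gives the claim.
\end{proof}

\begin{proposition}\label{pr:conv}
If $A$ is continuous, then $\cL^nA\to\psi(A)I$ uniformly on $\T$.
\end{proposition}

The proof is given in Section~\ref{sec:tech}.

Let $\cP$ be the space of functions $z\mapsto A_0+zA_1$ with $A_0,A_1\in\End(E)$, and put $\cL_jA=\cL(w^jA)$ for $0\le j<q$. If $n=1$ and $0\le k\le q$, only the exponents $0$ and $1$ occur in \eqref{eq:monomial}. So the operators $\cL_j$ preserve $\cP$. If $k<q^n$ has the digits $k_0,\dots,k_{n-1}$, then
\begin{align}\label{eq:digits}
\cL^n(w^kA)=\cL_{k_{n-1}}\cdots\cL_{k_0}A.
\end{align}

\begin{corollary}\label{co:lambda}
The measure $\lambda$ is invariant and mixing for $\tau_q$, and it can be computed. It is a Dirac mass at a root of unity, or Lebesgue measure, or singular continuous.
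\end{corollary}

\begin{proof}
For continuous scalar functions $f$ and $g$, Lemma~\ref{le:psi} gives
\begin{align*}
\int f\cdot g\circ\tau_q^n\,d\lambda=\psi\bigl(g\,\cL^n(fI)\bigr).
\end{align*}
The case $f=1$ is invariance, and Proposition~\ref{pr:conv} gives mixing. A mixing measure with an atom is a Dirac mass at a fixed point. An ergodic measure other than Lebesgue measure is singular.

By \eqref{eq:digits} we have $\widehat\lambda(k)=\psi(\cL_{k_{n-1}}\cdots\cL_{k_0}I)$, which is a linear representation on $\cP$. The matrix $\rho$ is the solution of a linear system. The same holds for $\psi|_\cP$, because by Proposition~\ref{pr:conv} it is the only functional on $\cP$ with $\psi\circ\cL_0=\psi$ and $\psi(I)=1$. So all entries are algebraic and computable if $E$ is given by algebraic coordinates.
\end{proof}

\begin{example}
We return to the quaternion substitutions. They have the form $\theta_j(g)=gg_j$, where $g_0=1$ and the $g_j$ generate the group. Hence they are primitive. As $\theta_0$ is the identity, every state of the chain on pairs has a loop, so they are normalized. Some letter $a$ has two successors $b\ne b'$. Then $\theta^n(a)b$ and $\theta^n(a)b'$ occur for all $n$, so they are aperiodic.

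The operators $\sqrt5K_j$ are right translations. Thus $E_0$ splits into four characters and two copies of the two-dimensional representation $\pi$, and $\rho$ is scalar in each case. From \eqref{eq:C} we obtain the following.
\begin{itemize}
\item For $\theta$, two characters give the Dirac masses at $1$ and $-1$. The other two give $(\widehat\lambda(1),\widehat\lambda(2),\widehat\lambda(3))=(0,-\frac15,\pm\frac25)$. For $\pi$ we get $\widehat\lambda(1)=0$ and $\widehat\lambda(2)=\frac15$.
\item For $\theta'$, the characters give $\widehat\lambda(1)=1,0,\frac13,\frac13$, and the last two have $\widehat\lambda(2)=\frac15$ and $-\frac13$. For $\pi$ we get $C(1)\pi(5-\qj)=\pi(2-\qi+\qk)$, so $\widehat\lambda(1)=\frac5{13}$.
\end{itemize}
For each substitution the five measures are distinct, and the one belonging to $\pi$ is singular continuous.
\end{example}

\section{Reduction of Theorem~\ref{th:decide} and Theorem~\ref{th:inv}}\label{sec:red}

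Both theorems will follow from the next statement, which is proved in Section~\ref{sec:mult}.

\begin{proposition}\label{pr:rank}
Let $\theta$ be normalized and let $E$ be minimal. There is an integer $m\ge1$ such that $R(z)$ has rank $m$ for $\lambda$-almost every $z$. If $E$ is given by algebraic coordinates, then $m$ can be computed.
\end{proposition}

\subsection{The complete invariant}

\begin{lemma}\label{le:piece}
In the situation of Proposition~\ref{pr:rank}, the restriction of $U$ to $H(E)$ is unitarily equivalent to $N_{\lambda*\omega_q}^{\oplus m}$.
\end{lemma}

\begin{proof}
Put $\lambda^{(n)}=\lambda*\omega_q^{(n)}$. Since $\lambda$ is invariant,
\begin{align}\label{eq:lift}
\int f\,d\lambda^{(n)}=q^{-n}\int\sum_{w^{q^n}=z}f(w)\,d\lambda(z).
\end{align}
Together with \eqref{eq:compress} this shows, for $v,v'\in E$ and $k\in\Z$, that
\begin{align*}
\ip{U^kS^nv}{S^nv'}=\int w^k\ip{R(w^{q^n})\rho^{-1/2}v}{\rho^{-1/2}v'}\,d\lambda^{(n)}(w).
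\end{align*}
So $U^kS^nv\mapsto w^kR(w^{q^n})^{1/2}\rho^{-1/2}v$ extends to an isometry from $Z_n(E)$ into the space of all $F\in L^2(\lambda^{(n)};E)$ with $F(w)$ in the range of $R(w^{q^n})$. It turns $U$ into multiplication by $w$. It is onto, since a function $F$ in this space that is orthogonal to the image satisfies $R(w^{q^n})^{1/2}F(w)=0$ almost everywhere, and hence vanishes. Therefore $U|_{Z_n(E)}\cong N_{\lambda^{(n)}}^{\oplus m}$.

With respect to $\lambda*\omega_q=\sum_n2^{-n-1}\lambda^{(n)}$, the multiplicity function of $Z_n(E)$ is thus $m1_{B_n}$, where the sets $B_n$ cover almost all of $\T$. The space $H(E)$ is the orthogonal sum of $Z_0(E)$ and the spaces $Z_{n+1}(E)\ominus Z_n(E)$. So its multiplicity function is the increasing limit of these functions, which is $m$.
\end{proof}

The following lemma allows us to compare pieces, also when they come from different substitutions. Its proof is in Section~\ref{sec:tech}.

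\begin{lemma}\label{le:two}
Let $q,q'\ge2$ have the same prime divisors. Let the probability measures $\lambda$ and $\lambda'$ be invariant and mixing for $\tau_q$ and $\tau_{q'}$, respectively. Then either $\lambda=\lambda'$, or $\lambda*\omega_q$ and $\lambda'*\omega_{q'}$ are mutually singular.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:inv}]
We replace $\theta$ by a normalized power and compute a family $E_1,\dots,E_s$ as in Proposition~\ref{pr:dec}. For each member we compute $\lambda$ by Corollary~\ref{co:lambda} and $m$ by Proposition~\ref{pr:rank}. We test which of the measures coincide, and add the corresponding numbers $m$. Lemmas~\ref{le:piece} and~\ref{le:two} now give the stated decomposition of $U$.

Consider such decompositions for $\theta$ and $\theta'$, and suppose first that $q$ and $q'$ have the same prime divisors. By Lemma~\ref{le:two}, any two of the measures $\lambda_i,\lambda'_j$ are equal, or they are mutually singular and remain so after convolution with $\omega_q$. A unitary operator determines, and is determined by, its maximal spectral type and its multiplicity function. So $U\cong U'$ holds if and only if the sets of pairs $(\lambda_i,m_i)$ and $(\lambda'_j,m'_j)$ agree. This is equivalent to $\Lambda_\theta=\Lambda_{\theta'}$. In particular, $\Lambda_\theta$ does not depend on our choices.

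It remains to see that $U$ determines the prime divisors of $q$. By Corollary~\ref{co:lambda}, the eigenvalues of $U$ form a finite union of cosets $\zeta\Gamma_q$, where each $\zeta$ is a root of unity. One of these cosets is $\Gamma_q$, as $1$ is an eigenvalue. Hence a prime $p$ divides $q$ if and only if $U$ has an eigenvalue of order $p^n$ for every $n$.
\end{proof}

\subsection{The decision procedure}

We still have to compare measures that are given in different bases. This is done by the next lemma, which is also proved in Section~\ref{sec:tech}.

\begin{lemma}\label{le:indep}
Let $q,q'\ge2$ be multiplicatively independent. Let $\lambda$ be a continuous $\tau_q$-invariant probability measure such that $(\widehat\lambda(k))_{k\ge0}$ is both $q$-regular and $q'$-regular. Then $\lambda$ is Lebesgue measure.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:decide}]
If the lengths have different sets of prime divisors, the answer is negative. Otherwise, by the preceding proof, it suffices to decide which of the measures $\lambda_i$ and $\lambda'_j$ are equal.

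If the lengths are multiplicatively dependent, we work with normalized powers of $\theta$ and $\theta'$ of the same length. Then all linear representations are in one base, and they can be compared.

If the lengths are independent, Corollary~\ref{co:lambda} and Lemma~\ref{le:indep} show that $\lambda_i=\lambda'_j$ holds exactly when both are the same Dirac mass or both are Lebesgue measure. The first case means that $\widehat{\lambda_i}(1)=\widehat{\lambda'_j}(1)$ has modulus $1$. The second is tested for each measure in its own base, by comparison with the regular sequence $1,0,0,\dots$.
\end{proof}

\section{A formula for the multiplicity}\label{sec:mult}

Throughout this section $\theta$ is normalized, $E$ is minimal, and we use the notation of Section~\ref{sec:measure}.

\begin{definition}
A subspace $F\subseteq E$ is \emph{dark at} $z\in\T$ if for every $n\ge1$ and every $w$ with $w^{q^n}=z$ there is a number $g\ge0$ such that $\norm{W_n(w)v}^2=g\norm{v}^2$ for all $v\in F$.
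\end{definition}

\begin{remark}
Dark subspaces were introduced by Maassen and K\"ummerer \cite{MK} in the study of repeated quantum measurements, where the matrices are drawn from one fixed family. Those of maximal dimension are studied in \cite{BPS}. They are a linear counterpart of the minimal images of an automaton, on which every word acts injectively, and whose size is the column number of \cite{Dekking}.
\end{remark}

Every line is dark. The main result of this section is the following.

\begin{theorem}\label{th:formula}
Let $m$ be the largest dimension of a subspace that is dark at some point of~$\T$.
\begin{enumerate}
\item For $\lambda$-almost every $z$, the operator $mR(z)$ is the orthogonal projection onto an $m$-dimensional subspace that is dark at $z$.
\item There are $\kappa\ge1$ and $c>0$ such that, as $n\to\infty$,
\begin{align*}
a_n:=\sum_{\abs{k}<q^n}|\widehat\lambda(k)|^2\sim c\,\kappa^n,\qquad
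b_n:=\sum_{\abs{k}<q^n}\|\widehat M(k)\|_F^2\sim\frac{c}{m}\,\kappa^n.
\end{align*}
In particular, $m=\lim_n a_n/b_n$.
\end{enumerate}
\end{theorem}

\subsection{Dark subspaces}

The first lemma adapts the convexity argument of \cite{MK}.

\begin{lemma}\label{le:dark}
For $\lambda$-almost every $z$, the range of $R(z)$ is dark at $z$.
\end{lemma}

\begin{proof}
Fix $n$. For $w\in\T$ and $z=w^{q^n}$ we put
\begin{align*}
Y(w)=W_n(w)R(z)W_n(w)^*,\qquad \widetilde Y(w)=R(z)^{1/2}W_n(w)^*W_n(w)R(z)^{1/2}.
\end{align*}
These positive semidefinite operators have the same eigenvalues. Call their trace $g(w)$. From $\cL^nI=I$ we get $\sum_w\widetilde Y(w)=R(z)$ and $\sum_wg(w)=1$, where $w$ runs over the $q^n$-th roots of $z$. Expanding the squares, we obtain
\begin{align}\label{eq:variance}
\sum_{\substack{w^{q^n}=z\\ g(w)>0}}\frac{\|\widetilde Y(w)-g(w)R(z)\|_F^2}{g(w)}
=\sum_{\substack{w^{q^n}=z\\ g(w)>0}}\frac{\norm{Y(w)}_F^2}{g(w)}-\norm{R(z)}_F^2.
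\end{align}

Let $\nu=q^n\lambda^{(n)}$, with $\lambda^{(n)}$ as in \eqref{eq:lift}. The identity $\psi(A)=\psi(\cL^nA)$ says that $R\,d\lambda=Y\,d\nu$. Taking traces gives $d\lambda=g\,d\nu$, and so $Y=gR$ holds $\nu$-almost everywhere. Consequently
\begin{align*}
\int_{\{g>0\}}\frac{\norm{Y}_F^2}{g}\,d\nu=\int\norm{R}_F^2\,d\lambda.
\end{align*}
Thus the right-hand side of \eqref{eq:variance} has integral zero with respect to $\lambda$. It follows that, for almost every $z$, we have $\widetilde Y(w)=g(w)R(z)$ for all $q^n$-th roots $w$ of $z$; for $g(w)=0$ this is trivial. For $v=R(z)^{1/2}u$ this gives
\begin{align*}
\norm{W_n(w)v}^2=\ip{\widetilde Y(w)u}{u}=g(w)\norm{v}^2.
\end{align*}
As there are only countably many $n$, the lemma follows.
\end{proof}

In the other direction, a dark subspace at a single point restricts $R$ almost everywhere. This is where the uniformity in Proposition~\ref{pr:conv} is needed.

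\begin{lemma}\label{le:flat}
If a subspace of dimension $l\ge1$ is dark at some point $z_0$, then $R(z)\le I/l$ for $\lambda$-almost every $z$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto this subspace. For $w^{q^n}=z_0$ we have $W_n(w)PW_n(w)^*=g_wP_w$, where $g_w\ge0$ and $P_w$ is an orthogonal projection of rank $l$. Let $A$ be continuous with positive semidefinite values. Then
\begin{align*}
\tr\bigl(P\,(\cL^nA)(z_0)\bigr)&=\sum_wg_w\tr\bigl(A(w)P_w\bigr)\\
&\le\sum_wg_w\tr A(w)=\frac1l\tr\bigl(P\,\cL^n((\tr A)I)(z_0)\bigr).
\end{align*}
Letting $n\to\infty$ and using Proposition~\ref{pr:conv}, we get $l\,\psi(A)\le\int\tr A\,d\lambda$. Now take $A=f\cdot vv^*$ with $v\in E$ and $f\ge0$ continuous. This shows that $l\ip{R(z)v}{v}\le\norm{v}^2$ almost everywhere. It remains to let $v$ run through a countable dense set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula} (1)]
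For almost every $z$, the operator $R(z)$ has rank at most $m$ by Lemma~\ref{le:dark}, and its eigenvalues are at most $1/m$ by Lemma~\ref{le:flat}. Since its trace is $1$, it has exactly $m$ non-zero eigenvalues, all equal to $1/m$.
\end{proof}

\begin{example}
We complete the discussion of the quaternion substitutions. Each character has $m=1$. For $\pi$ we have $5W(w)^*=\sum_jw^j\pi(g_j)$. In the case of $\theta$, with $w=e^{it}$, this equals
\begin{align*}
w^2\,\pi\bigl(2\cos 2t+2\cos t\cdot\qi+\qj\bigr).
\end{align*}
This is a multiple of a unitary matrix. So the whole plane is dark and $m=2$. As $\pi$ occurs twice in $E_0$, its measure has multiplicity $4$.

In the case of $\theta'$ we have $5W(w)^*=(1+w)I+w^2(1+w)\pi(\qi)+w^4\pi(\qj)$. The coefficient of $\pi(\qi)$ in $25\,W(w)^*W(w)$ is $\abs{1+w}^2(w^2-w^{-2})$, and it vanishes only if $w^4=1$. Every $z$ has a fifth root with $w^4\ne1$. So the plane is nowhere dark, $m=1$, and the multiplicity is~$2$.
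\end{example}

\subsection{Correlation sums}\label{sec:sums}

We now assume that $\lambda$ is singular. We will write $a_n$ and $b_n$ in terms of the iterates of one positive operator on Hermitian forms. There are many initial vectors for which the quotient of the two iterates is exactly $m$ at every step. The point is to show that its limit does not depend on the initial vector.

For $k\ge0$ we define a functional on $\cP$ by $\alpha_k(A)=\psi(z^kA)$, and we let $\cN\subseteq\cP^*$ be the span of these functionals. The operators $D_j\alpha=\alpha\circ\cL_j$ satisfy $D_j\alpha_k=\alpha_{qk+j}$, by Lemma~\ref{le:psi}. So $\cN$ is the smallest subspace that contains $\alpha_0$ and is preserved by all $D_j$. For a word $u$ in the digits $0,\dots,q-1$ we write $D_u$ for the corresponding product. By Proposition~\ref{pr:conv},
\begin{align}\label{eq:rankone}
D_0^n\alpha\longrightarrow\alpha(I)\,\alpha_0.
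\end{align}

For a Hermitian form $h$ we abbreviate $h(\alpha)=h(\alpha,\alpha)$ and define
\begin{align*}
(\Theta h)(\alpha)=\sum_{j<q}h(D_j\alpha).
\end{align*}
Let $B$ run over the matrix units for an orthonormal basis of $E$. We consider the forms
\begin{align*}
\fa(\alpha)=\abs{\alpha(I)}^2,\qquad \fb(\alpha)=\sum_B\abs{\alpha(B)}^2,\qquad \fc(\alpha)=\fb(\alpha)+\sum_B\abs{\alpha(zB)}^2.
\end{align*}
The last one is positive definite. We have
\begin{align}\label{eq:ab}
a_n=2\,\Theta^n\fa(\alpha_0)-1,\qquad b_n=2\,\Theta^n\fb(\alpha_0)-\norm{\rho}_F^2,
\end{align}
because $\alpha_k(B)=\tr(B\widehat M(k))$ and $\widehat M(-k)=\widehat M(k)^*$. So far the singularity of $\lambda$ has not been used.

\begin{lemma}\label{le:eval}
The space $\cN$ is spanned by functionals $\varepsilon$ that satisfy $\varepsilon(I)=1$ and, for all $n$,
\begin{align*}
\Theta^n\fa(\varepsilon)=m\,\Theta^n\fb(\varepsilon)=\frac m2\,\Theta^n\fc(\varepsilon).
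\end{align*}
\end{lemma}

\begin{proof}
Put $\varepsilon_z(A)=\tr(A(z)R(z))$. Suppose that $A\in\cP$ is annihilated by $\cN$. Then the complex measure $\varepsilon_z(A)\,d\lambda(z)$ has vanishing Fourier coefficients for all $k\ge0$. By the theorem of F.~and M.~Riesz it is absolutely continuous. It is also singular, so it is zero. Applying this to a basis of the annihilator of $\cN$ shows that $\varepsilon_z\in\cN$ for almost every $z$.

Let $\Omega$ be a set of full measure on which this and Theorem~\ref{th:formula} (1) hold. An element of $\cP$ that is annihilated by all $\varepsilon_z$ with $z\in\Omega$ is annihilated by every $\alpha_k$. So these functionals span $\cN$.

Fix $z\in\Omega$ and $n$, and let $Y(w)$ and $g(w)$ be as in the proof of Lemma~\ref{le:dark}. By \eqref{eq:digits}, the functionals $D_u\varepsilon_z$ with $\abs{u}=n$ are
\begin{align*}
A\longmapsto\sum_{w^{q^n}=z}w^k\tr\bigl(A(w)Y(w)\bigr),\qquad 0\le k<q^n.
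\end{align*}
Parseval's identity on the $q^n$-th roots of $z$ gives
\begin{align*}
\Theta^n\fa(\varepsilon_z)=q^n\sum_wg(w)^2,\qquad
\Theta^n\fb(\varepsilon_z)=\frac12\,\Theta^n\fc(\varepsilon_z)=q^n\sum_w\norm{Y(w)}_F^2.
\end{align*}
Since $z\in\Omega$, the operator $Y(w)$ is $g(w)/m$ times an orthogonal projection of rank $m$. Hence $\norm{Y(w)}_F^2=g(w)^2/m$.
\end{proof}

We use the Perron--Frobenius theorem for cones in the following form \cite{Van}. Let a linear map $\Theta$ of a finite-dimensional real space preserve a closed pointed convex cone, and let some power of $\Theta$ send all non-zero elements of the cone to its interior. Then the spectral radius $\kappa$ is positive and an algebraically simple eigenvalue, and all other eigenvalues have smaller modulus. Moreover, $\kappa^{-n}\Theta^nh$ converges to an interior point for every non-zero $h$ in the cone.

Let $\cN_0$ be the set of all $\alpha\in\cN$ such that $(D_u\alpha)(I)=0$ for every word $u$, including the empty one. This subspace is preserved by the $D_j$.

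\begin{proposition}\label{pr:gap}
On the Hermitian forms on $\cN$, the operator $\Theta$ has an algebraically simple eigenvalue $\kappa>0$, and all other eigenvalues have smaller modulus. The corresponding eigenspace is spanned by $\fa_\infty=\lim_n\kappa^{-n}\Theta^n\fa$, which is positive semidefinite with kernel $\cN_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:rankone}, a subspace of $\cN$ that is preserved by all $D_j$ and is not contained in $\cN_0$ contains $\alpha_0$. Hence it equals $\cN$.

We first work on the quotient $Q=\cN/\cN_0$. The vectors $D_u\alpha_0$ span $Q$, and the functionals $\alpha\mapsto(D_v\alpha)(I)$ span its dual. By \eqref{eq:rankone}, the operators $\lim_nD_uD_0^nD_v$ therefore span $\End(Q)$. Choose finitely many pairs $(u,v)$ that give a basis. For large $n$, the products $D_uD_0^{n-\abs{u}-\abs{v}}D_v$ still form a basis, and they all have length $n$. Thus $\Theta^n$ maps every non-zero positive semidefinite form on $Q$ to a positive definite one. The Perron--Frobenius theorem, applied to the forms on $Q$, now provides $\kappa$ and $\fa_\infty$. It remains to show that $\Theta$ has spectral radius less than $\kappa$ on the space of forms on $\cN$ modulo the forms on $Q$.

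By Lemma~\ref{le:eval}, the positive semidefinite forms $\kappa^{-n}\Theta^n\fc$ are bounded on a basis of $\cN$, so they are bounded. Let $\fc_\infty$ be a limit point of their Ces\`aro means. Then $\fc_\infty\ge0$ and $\Theta\fc_\infty=\kappa\fc_\infty$. Let $t\ge0$ be the largest number for which $h=\fc_\infty-t\fa_\infty$ is positive semidefinite. Since $\Theta h=\kappa h$, the kernel of $h$ is preserved by all $D_j$. It is not contained in $\cN_0=\ker\fa_\infty$, for otherwise $t$ could be increased. So the kernel is all of $\cN$, and $\fc_\infty=t\fa_\infty$ vanishes on $\cN_0$.

Consider the traces, relative to $\fc$, of the restrictions of $\kappa^{-n}\Theta^n\fc$ to $\cN_0$. They are non-negative, and their Ces\`aro means tend to zero along a subsequence. Hence $\Theta^l\fc\le\frac12\kappa^l\fc$ on $\cN_0$ for some $l\ge1$. Iterating this inequality, we get $\Theta^n\fc=O(\kappa_0^n)$ on $\cN_0$, with some $\kappa_0<\kappa$. For any Hermitian form $h$ on $\cN$, and for $\alpha\in\cN_0$ and $\beta\in\cN$, the Cauchy--Schwarz inequality now gives
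\begin{align*}
\abs{\Theta^nh(\alpha,\beta)}=O\Bigl(\bigl(\Theta^n\fc(\alpha)\,\Theta^n\fc(\beta)\bigr)^{1/2}\Bigr)=O\bigl((\kappa_0\kappa)^{n/2}\bigr).
\end{align*}
The class of a form modulo the forms on $Q$ is determined by its values on $\cN_0\times\cN$. So the spectral radius in question is at most $(\kappa_0\kappa)^{1/2}<\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:formula} and Proposition~\ref{pr:rank}}

\begin{proof}[Proof of Theorem~\ref{th:formula} (2)]
If $\lambda$ is Lebesgue measure, then $a_n=1$. By Parseval's identity and part (1), $b_n\to\int\norm{R}_F^2\,d\lambda=1/m$. So the claim holds with $c=\kappa=1$.

Otherwise $\lambda$ is singular, by Corollary~\ref{co:lambda}. Proposition~\ref{pr:gap} shows that $\kappa^{-n}\Theta^n\fb\to t\fa_\infty$ for some real $t$. A functional $\varepsilon$ as in Lemma~\ref{le:eval} does not lie in $\cN_0$, so $\fa_\infty(\varepsilon)>0$. Evaluating at $\varepsilon$ gives $t=1/m$. Evaluating at $\alpha_0\notin\cN_0$, we obtain
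\begin{align*}
\Theta^n\fa(\alpha_0)\sim\fa_\infty(\alpha_0)\kappa^n,\qquad \Theta^n\fb(\alpha_0)\sim\frac1m\,\fa_\infty(\alpha_0)\kappa^n.
\end{align*}
The Fourier coefficients of a singular probability measure are not square summable, so $\kappa>1$. The claim now follows from \eqref{eq:ab}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:rank}]
The rank is almost everywhere equal to $m$ by Theorem~\ref{th:formula} (1). The identities \eqref{eq:ab} hold for every $\lambda$. In them we may let $\Theta$ act on the Hermitian forms on all of $\cP^*$, where it is an explicit matrix with algebraic entries. Hence
\begin{align*}
F(x)=\sum_{n\ge0}a_nx^n\qquad\text{and}\qquad G(x)=\sum_{n\ge0}b_nx^n
\end{align*}
are rational functions with computable algebraic coefficients. By Theorem~\ref{th:formula} (2), the smallest positive pole of $F$ is $1/\kappa$, and $F(x)/G(x)\to m$ as $x$ increases to $1/\kappa$. So $m$ is the value of the rational function $F/G$ at a computable algebraic number.
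\end{proof}

\section{Technical results}\label{sec:tech}

We supply the three proofs that were left out above.

\subsection{Convergence of the transfer operator}

\begin{proof}[Proof of Proposition~\ref{pr:conv}]
The operator $\cL$ and the functional $\psi$ have norm $1$ for the supremum norm. So it suffices to treat $A=w^kB$ with $B$ constant. In \eqref{eq:monomial}, each $j$ determines $i$, and the corresponding term is constant in $z$ unless $k+j\notin[0,q^n)$. This happens for at most $\abs{k}$ values of $j$. By \eqref{eq:small}, every term has norm $O(q^{-n})$. Hence
\begin{align*}
\cL^nA=B_n+O(q^{-n})
\end{align*}
uniformly on $\T$, with constant matrices $B_n$. Lemma~\ref{le:psi} gives $\psi(A)=\psi(B_n)+O(q^{-n})$. For fixed $n$, it follows from \eqref{eq:monomial} and \eqref{eq:rho} that
\begin{align*}
\cL^lB_n=\rho^{-1/2}\Bigl(\sum_{j<q^l}K_j^{(l)}\rho^{1/2}B_n\rho^{1/2}K_j^{(l)*}\Bigr)\rho^{-1/2}\longrightarrow\tr(\rho B_n)I=\psi(B_n)I
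\end{align*}
as $l\to\infty$. Therefore $\limsup_l\sup_z\|\cL^lA(z)-\psi(A)I\|=O(q^{-n})$ for every $n$, and this limit superior is zero.
\end{proof}

\subsection{Mixing measures for two bases}

\begin{proof}[Proof of Lemma~\ref{le:two}]
Write $\Gamma=\Gamma_q=\Gamma_{q'}$. Let $G$ be the set of points whose orbit under $\tau_q^k$ is equidistributed for $\lambda$ for every $k\ge1$. Define $G'$ in the same way for $\tau_{q'}$ and $\lambda'$. All powers of a mixing map are ergodic, so $\lambda(G)=\lambda'(G')=1$. For $\gamma\in\Gamma$, the orbits of $z$ and $\gamma z$ eventually coincide. Hence $G$ and $G'$ are invariant under multiplication by $\Gamma$. In particular, $(\lambda*\omega_q)(G)=1$ and $(\lambda'*\omega_{q'})(G)=\lambda'(G)$.

Suppose that the two convolutions are not mutually singular. Then $\lambda'(G)>0$. By Poincar\'e recurrence there are $z\in G$ and $n\ge1$ with $\tau_{q'}^nz\in G$. The map $\tau_{q'}^n$ is continuous and commutes with $\tau_q$. So the $\tau_q$-orbit of $\tau_{q'}^nz$ is equidistributed for the image of $\lambda$ under $\tau_{q'}^n$. It follows that $\lambda$ is invariant under $\tau_{q'}^n$, and therefore $\tau_{q'}^nG\subseteq G$. As $\lambda'$ is ergodic for $\tau_{q'}^n$, we get $\lambda'(G)=1$.

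Exchanging the roles of the two measures gives $\lambda(G')=1$. For continuous $f$ we conclude, by invariance and dominated convergence, that
\begin{align*}
\int f\,d\lambda=\int\frac1N\sum_{j<N}f\circ\tau_{q'}^{nj}\,d\lambda\longrightarrow\int f\,d\lambda'.
\end{align*}
Thus $\lambda=\lambda'$.
\end{proof}

\subsection{Independent lengths}

We use Bell's extension of Cobham's theorem \cite{Bell}: a complex sequence that is regular in two multiplicatively independent bases satisfies a linear recurrence with constant coefficients.

\begin{proof}[Proof of Lemma~\ref{le:indep}]
By Bell's theorem, $(\widehat\lambda(k))_{k\ge0}$ is a linear recurrence sequence. Since it is bounded, it has the form
\begin{align*}
\widehat\lambda(k)=\sum_{j=1}^lc_j\zeta_j^k+o(1)
\end{align*}
with distinct $\zeta_j\in\T$. Here $c_j=\lim_N\frac1N\sum_{k<N}\zeta_j^{-k}\widehat\lambda(k)=\lambda(\{\zeta_j\})=0$. So $\widehat\lambda(k)\to0$. By invariance, $\widehat\lambda(k)=\widehat\lambda(q^nk)$ for all $n$. Hence $\widehat\lambda(k)=0$ for every $k\ge1$, and $\lambda$ is Lebesgue measure.
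\end{proof}

\end{document}
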